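\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\PD}{\mathit{PD}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title[Models cut out by nested determinants]{Which Structural Equation Models Are Cut Out by Nested Covariance Determinants?}
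\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covariance matrix, global identifiability, mixed graph, nested determinant, trek separation, vanishing ideal}

\begin{document}

\begin{abstract}
A mixed graph defines a set of covariance matrices through linear structural equations with correlated errors. Drton, Robeva and Weihs showed that nested determinants cut this set out of the positive definite cone when the graph is globally identifiable and all vertices but the last are ancestral. We remove the ancestrality hypothesis. Every globally identifiable model is cut out by explicit recursively nested determinants, one for each missing edge, and each is explained by a restricted trek separation. We also prove a converse: an acyclic graph that satisfies the half-trek criterion has a model defined by equations only if it is globally identifiable. The depth of our recursion is optimal up to a logarithmic factor. Finally, we disprove the conjecture of Drton, Robeva and Weihs that recursively nested determinants always generate the vanishing ideal. It fails for a directed acyclic graph on eight vertices.
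\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be an acyclic mixed graph on a finite set $V$. Its directed edges specify linear equations
\begin{equation}\label{eq:sem}
X_i=\sum_{j\to i}\lambda_{ji}X_j+\epsilon_i,\qquad i\in V,
\end{equation}
and its bidirected edges specify which of the Gaussian errors $\epsilon_i$ may be correlated. The covariance matrices $\Sigma=(\sigma_{ij})$ of the solutions form the model $\M(G)$. To test such a model, or to compare two of them, one would like to replace the parametrization by equations in $\Sigma$.

Trek separation \cite{STD} determines the minors of $\Sigma$ that vanish on $\M(G)$, but minors do not suffice. Drton, Robeva and Weihs \cite{DRW} observed that many further constraints are determinants whose entries are minors. Their Theorem~3.7 states that determinants of this kind cut $\M(G)$ out of the positive definite cone under two hypotheses. The graph has to be globally identifiable, and every vertex but the last has to be ancestral. (We cite \cite{DRW} by the numbering of its 2018 preprint.) The second hypothesis already fails on four vertices.

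\begin{example}\label{ex:four}
Let $G$ have the edges $1\to2$, $2\to3$, $2\to4$, $1\bi3$ and $1\bi4$. Neither $3$ nor $4$ is ancestral. Put
\[
F_{2c}=|\Sigma_{1c,12}|,\qquad
F_{3c}=\begin{vmatrix}F_{22}&F_{23}\\ \sigma_{c2}&\sigma_{c3}\end{vmatrix},\qquad
f_{43}=\begin{vmatrix}F_{22}&F_{24}\\ F_{32}&F_{34}\end{vmatrix}.
\]
The doubly nested determinant $f_{43}$ vanishes on the model. It is treated in \cite[Example~6.1]{DRW} as a case outside the general theory.
\end{example}

Such examples led the authors of \cite{DRW} to suggest that recursively nested determinants might define all acyclic models. Their Conjecture~7.5 asserts that these determinants always generate the vanishing ideal.

Later work produces constraints for larger classes of graphs. Under the half-trek criterion \cite{FDD}, one may substitute identification formulas into the model equations and clear denominators \cite{vOM,YE}. Van Ommen and Drton \cite{vOD} write the results as determinants and prove that, for ancestral graphs, no spurious positive definite solutions arise. This does not extend to all globally identifiable graphs.

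\begin{example}\label{ex:five}
Let $G$ have the edges $1\to2\to3\to4$, $1\bi3$ and $1\bi4$, and an isolated vertex $5$. This graph is globally identifiable. Van Ommen \cite[Example~1]{vO} gives a positive definite matrix that satisfies the constraints of \cite{vOD} and has $\sigma_{45}\ne0$.
\end{example}

Two other lines of work give exact descriptions. Shpitser, Evans and Richardson \cite{SER} show that generalized conditional independences define the models of those globally identifiable graphs that are maximal. Boege and Solus \cite{BS} obtain defining equations, and the vanishing ideal up to saturation, when a parametrization extends to a suitable birational map of the ambient spaces. The mere existence of equations for a globally identifiable model can also be read off the stepwise inversion in \cite{DFS}, and we claim no novelty for it. Our concern is to give explicit determinants with a graphical explanation, and to find out how far such descriptions reach.

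Section~\ref{sec:background} fixes notation. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, which removes the ancestrality hypothesis from \cite[Theorem~3.7]{DRW}. It uses exactly one determinant for each nonadjacent pair of vertices, and each determinant vanishes because of a restricted trek separation. In Section~\ref{sec:converse} we show that the remaining hypothesis is necessary among all acyclic graphs that satisfy the half-trek criterion (Theorem~\ref{thm:converse}). Section~\ref{sec:beyond} rules out three strengthenings. The depth of nesting cannot be bounded, and the conjecture on the vanishing ideal is false. Moreover, unless the polynomial hierarchy collapses, nested determinants of polynomial size do not define even the Zariski closures of bow-free models. Open problems are collected in Section~\ref{sec:discussion}, and the longer proofs are in two appendices.

\section{Background}\label{sec:background}

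\subsection{Structural equation models}

All graphs are acyclic. Unless stated otherwise, $V=[p]$ is ordered so that $j\to i$ implies $j<i$. We write $\pa(i)=\{j:j\to i\}$ and $\sib(i)=\{j:j\bi i\}$ for the parents and siblings of $i$, and $G_R$ for the subgraph induced by $R$. A vertex is \emph{ancestral} if none of its siblings has a directed path to it. A graph is \emph{bow-free} if no pair is joined by both a directed and a bidirected edge.

The parameters are a matrix $\Lambda=(\lambda_{ji})$ supported on the directed edges and a positive definite matrix $\Omega=(\omega_{ij})$ whose off-diagonal part is supported on the bidirected edges. Throughout,
\[
L=I-\Lambda,\qquad \phi_G(\Lambda,\Omega)=L^{-T}\Omega L^{-1},\qquad H=\Omega L^{-1}.
\]
The matrix $L$ is upper unitriangular, and $(L^{-1})_{jk}$ is the sum over directed paths from $j$ to $k$ of the products of their coefficients. The model $\M(G)$ is the image of $\phi_G$ in the positive definite cone $\PD_V$. Thus $\Sigma\in\PD_V$ lies in $\M(G)$ if and only if, for some $\Lambda$,
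\begin{equation}\label{eq:member}
(L^T\Sigma L)_{ij}=0\quad\text{for all } i\neq j \text{ with } j\notin\sib(i).
\end{equation}
If $\Sigma=\phi_G(\Lambda,\Omega)$, then $H=L^T\Sigma$. The vanishing ideal of $\M(G)$ is $\I(G)\subseteq\R[\Sigma]$, and $\V_\F$ is the zero set of a family $\F$ of polynomials.

\subsection{Restricted trek separation}

A \emph{trek} is a walk $i_\ell\leftarrow\dots\leftarrow i_1\bi j_1\to\dots\to j_r$, or the same walk with $i_1=j_1$ in place of the bidirected edge. Its \emph{left side} is $\{i_1,\dots,i_\ell\}$ and its \emph{right side} is $\{j_1,\dots,j_r\}$. It is a \emph{half-trek} if $\ell=1$. Sets $A$ and $B$ are \emph{$(P,Q)$-restricted trek-separated} by $(S_L,S_R)$ if every trek from $A$ to $B$ with left side in $P$ and right side in $Q$ meets $S_L$ on the left or $S_R$ on the right.

\begin{theorem}[{\cite[Theorem~4.4(i)]{DRW}}]\label{thm:rts}
Let $A\subseteq P$ and $B\subseteq Q$. The generic rank of the $A\times B$ submatrix of $\Sigma^{(P,Q)}=(L_{P,P})^{-T}\Omega_{P,Q}(L_{Q,Q})^{-1}$ is the least value of $|S_L|+|S_R|$ for which $A$ and $B$ are $(P,Q)$-restricted trek-separated by $(S_L,S_R)$.
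\end{theorem}

We only need $P=A$ and $Q=V$. Since $|L_{A,A}|=1$, in this case
\begin{equation}\label{eq:H}
\big|\Sigma^{(A,V)}_{A,B}\big|=|H_{A,B}|\qquad\text{whenever }|A|=|B|.
\end{equation}

\subsection{Identifiability}

The graph $G$ is \emph{globally identifiable} if $\phi_G$ is injective.

\begin{theorem}[{\cite[Theorem~2]{DFS}}]\label{thm:dfs}
An acyclic mixed graph is globally identifiable if and only if no induced subgraph on two or more vertices has both a connected bidirected part and a unique sink.
\end{theorem}

The graph is \emph{HTC-identifiable} \cite{FDD} if there are a total order $\prec$ on $V$ and sets $Y_v\subseteq V\setminus(\{v\}\cup\sib(v))$ with two properties. First, $Y_v$ is matched onto $\pa(v)$ by half-treks with pairwise disjoint left sides and pairwise disjoint right sides. Second, $y\prec v$ whenever $y\in Y_v$ and there is a half-trek from $v$ to $y$. Bow-free graphs are HTC-identifiable with $Y_v=\pa(v)$, and globally identifiable graphs are bow-free.

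\subsection{Recursively nested determinants}

We use the general notion described in \cite[Section~7]{DRW}.

\begin{definition}\label{def:nested}
A \emph{recursively nested determinant} of depth $0$ is a minor $|\Sigma_{A,B}|$, where $A$ and $B$ are nonempty lists of vertices of equal length, possibly with repetitions. One of depth at most $k$ is the determinant of a nonempty matrix whose entries are recursively nested determinants of depth at most $k-1$. The \emph{width} of such an expression is the largest order of a matrix in it. Its \emph{size} is the total number of entries of the distinct matrices in it.
\end{definition}

\begin{remark}\label{rem:trivial}
The empty minor, equal to $1$, does not occur as an entry in \cite[Theorem~5.3]{DRW} and has to be excluded. Indeed,
\[
\begin{vmatrix}f&0\\0&g\end{vmatrix}=fg,\qquad
\begin{vmatrix}0&g\\c&0\end{vmatrix}=-cg,\qquad
\begin{vmatrix}f&-g\\c&c\end{vmatrix}=c(f+g),
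\]
so with $c=1$ every integer polynomial would be recursively nested. With $c=\sigma_{11}$ the same identities show that every integer polynomial becomes recursively nested after multiplication by a power of $\sigma_{11}$. For descriptions inside $\PD_V$, it is therefore the form and the size of the determinants that matter.
\end{remark}

\section{Arid vertices and square linear systems}\label{sec:main}

The determinants in \cite[Section~3]{DRW} express that an overdetermined linear system for the coefficients $\Lambda_{\pa(i),i}$ is solvable. In general, the square subsystem indexed by $\pa(i)$ is singular at some points of the model. We enlarge $\pa(i)$ to a set $T_i$ for which this never happens. The set is read off the alternating reduction used in the identification of causal effects \cite{TP}, and the word ``arid'' is from \cite{SER}.

\begin{definition}\label{def:arid}
Fix $i\in V$ and put $R_0=V$. For odd $m$, let $R_m$ consist of the vertices that have a directed path to $i$ in $G_{R_{m-1}}$. For even $m$, let $R_m$ consist of the vertices that have a bidirected path to $i$ in $G_{R_{m-1}}$. Paths of length zero are allowed. Let $\langle i\rangle=\bigcap_m R_m$, and let $T_i$ be the set of vertices removed in even steps. We call $i$ \emph{arid} if $\langle i\rangle=\{i\}$.
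\end{definition}

The first step removes all vertices after $i$, so $T_i\subseteq[i-1]$. The set $\langle i\rangle$ is the largest one that induces a connected bidirected part and has $i$ as its unique sink. By Theorem~\ref{thm:dfs}, $G$ is globally identifiable if and only if all its vertices are arid.

\begin{lemma}\label{lem:pivot}
Let $i$ be arid and $T=T_i$. Then $\pa(i)\subseteq T$ and $T\cap\sib(i)=\emptyset$. Moreover, $|H_{T,T}|=|\Omega_{T,T}|>0$ for all parameters.
\end{lemma}

\begin{proof}
Let $\tau(k)$ be the step in which $k\ne i$ is removed, and let $S$ be the set of vertices removed in odd steps. The definition gives two facts.
\begin{enumerate}
\item[(a)] If $t\in T$ and $t\bi k$, then $k\neq i$ and $\tau(k)\le\tau(t)$.
\item[(b)] If $s\in S$ and $s\to k$, then $k\ne i$ and $\tau(k)\le\tau(s)$.
\end{enumerate}
They imply the first two claims.

For $k\in V$ and $t\in T$, let $K_{kt}$ be the sum of the path monomials of the directed paths from $k$ to $t$ that meet $T$ only in $t$. Splitting a path at its first vertex in $T$ gives $(L^{-1})_{V,T}=K\,(L^{-1})_{T,T}$. The last factor is unitriangular, so $|H_{T,T}|=|(\Omega K)_{T,T}|$. For $t,t'\in T$,
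\[
(\Omega K)_{tt'}=\omega_{tt'}+\sum_{s\in S}\omega_{ts}K_{st'}.
\]
By (a), the first term vanishes unless $\tau(t)=\tau(t')$. By (a), (b) and parity, a nonzero term in the sum requires $\tau(t')<\tau(s)<\tau(t)$. So when $T$ is ordered by $\tau$, the matrix $\Omega_{T,T}$ is block diagonal, and $(\Omega K)_{T,T}$ is block triangular with the same diagonal blocks.
\end{proof}

For the rest of this section, $G$ is globally identifiable.

\begin{definition}\label{def:F}
Define a $V\times V$ matrix $F$ of polynomials row by row. If $r$ is ancestral, let $P=\pa(r)$, and otherwise let $T=T_r$. In the two respective cases put
\begin{equation}\label{eq:F}
F_{rc}=\begin{vmatrix}\Sigma_{P,P}&\Sigma_{P,r}\\ \Sigma_{c,P}&\sigma_{cr}\end{vmatrix},
\qquad\qquad
F_{rc}=\begin{vmatrix}F_{T,T}&F_{T,r}\\ \Sigma_{c,T}&\sigma_{cr}\end{vmatrix}.
\end{equation}
For $j<i$, define
\begin{equation}\label{eq:f}
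f_{ij}=\big|F_{T_i\cup\{j\},\,(T_i\setminus\{j\})\cup\{i\}}\big|.
\end{equation}
Let $\F(G)$ be the family of those $f_{ij}$ for which $i$ and $j$ are nonadjacent.
\end{definition}

The first formula in \eqref{eq:F} is that of \cite[Definition~3.1]{DRW}. The second is the bordering step of \cite{vOD}, applied to $T_r$ instead of $\pa(r)$. By induction, $F_{rc}$ has degree at most $2^{r-1}$. Each $f_{ij}$ has degree less than $2^{p-1}$, depth and width at most $p$, and size $O(p^4)$. If the vertices $1,\dots,p-1$ are ancestral, as assumed in \cite[Theorem~3.7]{DRW}, then every $f_{ij}$ has depth at most one.

\begin{example}
In Example~\ref{ex:four} we have $T_3=T_4=\{2\}$, and $\F(G)$ consists of the polynomial $f_{43}$ displayed there. In Example~\ref{ex:five} we have $T_4=\{2,3\}$, which is strictly larger than $\pa(4)$. The Verma graph has the edges $1\to2\to3\to4$, $1\to3$ and $2\bi4$. Here $T_4=\{1,3\}$, and $f_{41}=\sigma_{13}|\Sigma_{123,124}|-\sigma_{14}|\Sigma_{123,123}|$ is the Verma constraint.
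\end{example}

Expanding \eqref{eq:F} along the last row gives $F_{rc}=u_r^T\Sigma_{V,c}$, where $u_r$ is the vector of cofactors, padded with zeros. By induction, $u_r$ is supported on $[r]$ and depends only on $\Sigma_{[r],[r]}$. Let $h_r$ be its $r$th coordinate, and put $g_r=|F_{T_r,T_r}|$, with $g_r=1$ if $T_r=\emptyset$. Then $h_r=|\Sigma_{\pa(r),\pa(r)}|$ if $r$ is ancestral, and $h_r=g_r$ otherwise. Both $h_r$ and $g_r$ depend only on $\Sigma_{[r-1],[r-1]}$.

\begin{lemma}\label{lem:rows}
Suppose $\Sigma_{[k],[k]}=\phi_{G_{[k]}}(\Lambda,\Omega)$. Then $g_r>0$ for $r\le k+1$. For $r\le k$, we have $h_r>0$, and $u_r$ is $h_r$ times the $r$th column of $L$.
\end{lemma}

\begin{proof}
Extend $\Lambda$ by zeros and $\Omega$ by an identity block to parameters for $G$, and use induction on $r$. The induction hypothesis gives $F_{tc}=h_tH_{tc}$ for $t<r$ and $c\le k$. So $g_r=|H_{T_r,T_r}|\prod_{t\in T_r}h_t$, which is positive by Lemma~\ref{lem:pivot}. Hence also $h_r>0$ when $r\le k$.

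Let $r\le k$ and delete the last row of the matrix in \eqref{eq:F}. Since $h_r\neq0$, the kernel of what remains is spanned by $u_r$. The column $L_{V,r}$ is supported on the column indices of this matrix and has $r$th coordinate $1$, so it suffices to show that it lies in the kernel. If $r$ is ancestral and $t\in\pa(r)$, then $\Sigma_{t,V}L_{V,r}=H_{rt}=0$, because neither $r$ nor a sibling of $r$ has a directed path to $t$. Otherwise, for $t\in T_r$, we have $F_{t,V}L_{V,r}=h_t\omega_{tr}=0$ by Lemma~\ref{lem:pivot}.
\end{proof}

We can now state the main result. Let $h=\prod_{r\in V}g_rh_r$, which is positive on $\M(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be any globally identifiable mixed graph.
\begin{enumerate}
\item[(i)] $\M(G)=\PD_V\cap\V_{\F(G)}$.
\item[(ii)] $\I(G)=\langle\F(G)\rangle:h^\infty$. The number of polynomials in $\F(G)$ is the codimension of $\M(G)$, and their gradients are linearly independent at every point of $\M(G)$.
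\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Sigma\in\PD_V$. If $\Sigma_{[i],[i]}\in\M(G_{[i]})$, then $\Sigma_{[i-1],[i-1]}\in\M(G_{[i-1]})$. By induction on $i$, we may therefore assume the latter, and show that the former holds if and only if $f_{ij}=0$ for all $j<i$ that are not adjacent to $i$.

By Lemma~\ref{lem:rows}, the first $i-1$ columns of $L$ have to be the vectors $u_r/h_r$. So by \eqref{eq:member}, $\Sigma_{[i],[i]}\in\M(G_{[i]})$ if and only if some $\lambda\in\R^{\pa(i)}$ satisfies
\begin{equation}\label{eq:system}
F_{ri}=F_{r,\pa(i)}\lambda\qquad\text{for all }r\in[i-1]\setminus\sib(i).
\end{equation}
Write $T=T_i$. Since $g_i>0$, the vector $x=F_{T,T}^{-1}F_{T,i}$ is defined. By Lemma~\ref{lem:pivot}, the equations indexed by $T$ belong to \eqref{eq:system}. They say that $x$ is the vector $\lambda$ padded with zeros. Hence \eqref{eq:system} is solvable if and only if $x_j=0$ for $j\in T\setminus\pa(i)$ and $F_{ji}=F_{j,T}x$ for $j\in[i-1]\setminus(T\cup\sib(i))$. These two index sets partition the vertices $j<i$ that are not adjacent to $i$. The claim follows because Cramer's rule and the Schur complement formula give
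\begin{equation}\label{eq:cramer}
f_{ij}=\pm g_i\cdot\begin{cases}x_j,& j\in T,\\ F_{ji}-F_{j,T}x,& j\in[i-1]\setminus T.\end{cases}
\end{equation}

(ii) Let $A_i$ be the ring $\R[\Sigma_{[i],[i]}]$ with $g_rh_r$ inverted for all $r\le i$, and let $A_i'=A_{i-1}[1/(g_ih_i)]$, where $A_0=\R$. The vector $F_{[i-1],i}$ arises from $\Sigma_{[i-1],i}$ by a triangular matrix over $A_i'$ with diagonal $h_1,\dots,h_{i-1}$. By \eqref{eq:cramer}, the vector $(f_{ij})_{j<i}$ arises from $F_{[i-1],i}$ by another invertible matrix over $A_i'$. Hence the Jacobian of all $f_{ij}$ with respect to the off-diagonal entries of $\Sigma$ is block triangular, and invertible where $h\neq0$. This proves the claim on gradients.

It also follows that $A_i$ is a polynomial ring over $A_i'$ in $\sigma_{ii}$ and the $f_{ij}$ with $j<i$. Thus $A_p/\langle\F(G)\rangle$ is built from $\R$ by alternately inverting an element and adjoining variables. The inverted elements are nonzero, as they are positive on $\M(G)$. In total $p+e$ variables are adjoined, where $e$ is the number of edges of the bow-free graph $G$. So $\langle\F(G)\rangle:h^\infty$ is a prime ideal of dimension $p+e$. It is contained in $\I(G)$, because $h>0$ on $\M(G)$. Since $\phi_G$ is injective, $\I(G)$ also has dimension $p+e$, and the two ideals are equal. The codimension is $\binom p2-e$.
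\end{proof}

The constraints have the graphical explanation sought in \cite{DRW}. In fact, restricted trek separation decides the vanishing of every minor of $F$, and the swapping property assumed in \cite[Theorem~5.3]{DRW} is not needed.

\begin{proposition}\label{prop:rts}
Let $A,B\subseteq V$ with $|A|=|B|$. Then $|F_{A,B}|\in\I(G)$ if and only if $A$ and $B$ are $(A,V)$-restricted trek-separated by a pair with $|S_L|+|S_R|<|A|$. For $f_{ij}\in\F(G)$, such a pair is $(\emptyset,T_i\setminus\{j\})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rows} and \eqref{eq:H}, on $\M(G)$ we have $|F_{A,B}|=\big|\Sigma^{(A,V)}_{A,B}\big|\prod_{r\in A}h_r$. The product is positive, so Theorem~\ref{thm:rts} gives the first claim. For $f_{ij}\in\F(G)$, the set $A=T_i\cup\{j\}$ contains neither $i$ nor a sibling of $i$. A trek to $i$ with left side in $A$ therefore has a parent of $i$ on its right side. This parent lies in $T_i\setminus\{j\}$, as do all vertices of $B$ other than $i$. Finally, $|T_i\setminus\{j\}|=|A|-1$.
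\end{proof}

\section{Necessity of global identifiability}\label{sec:converse}

Theorem~\ref{thm:main} still assumes global identifiability. We now show that this is the exact condition throughout the acyclic part of the class considered in \cite{vOM,YE,vOD}.

\begin{theorem}\label{thm:converse}
Let $G$ be acyclic and HTC-identifiable, for instance bow-free. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is globally identifiable.
\item[(ii)] $\M(G)=\PD_V\cap\V_\F$ for a family $\F$ of recursively nested determinants.
\item[(iii)] $\M(G)=\PD_V\cap\V_\F$ for a family $\F$ of polynomials.
\item[(iv)] $\M(G)$ is a closed subset of $\PD_V$ in the Euclidean topology.
\end{enumerate}
\end{theorem}

The theorem rests on an obstruction that applies to all acyclic graphs.

\begin{proposition}\label{prop:notclosed}
Let $v$ be a vertex that is not arid. Let $Y$ be the set of vertices outside $\{v\}\cup\sib(v)$ that are arid or cannot be reached from $v$ by a half-trek. If $H_{Y,\pa(v)}$ has full column rank for some parameters, then $\M(G)$ is not closed in $\PD_V$.
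\end{proposition}

The proof is in Appendix~\ref{app:closed}. It sends the coefficients of the edges into $v$ to infinity while the covariance matrix converges. The vertices in $Y$ then certify that the limit is outside the model.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (i) implies (ii), and clearly (ii) implies (iii), which implies (iv). Suppose (i) fails, and let $v$ be the first vertex in the order $\prec$ that is not arid. Then $Y_v$ is contained in the set $Y$ of Proposition~\ref{prop:notclosed}. The half-treks from $Y_v$ to $\pa(v)$ are $(Y_v,V)$-restricted, and fewer than $|Y_v|$ vertices cannot block them all. By Theorem~\ref{thm:rts} and \eqref{eq:H}, $|H_{Y_v,\pa(v)}|$ is not identically zero. So (iv) fails.
\end{proof}

\begin{example}\label{ex:closed}
Some identifiability assumption is needed in Theorem~\ref{thm:converse}. Take the edges $0\to k$ and $0\bi k$ for $k=1,\dots,4$, together with $1\bi2$ and $3\bi4$. With $\mu_k=\sigma_{0k}/\sigma_{00}-\lambda_{0k}$, condition \eqref{eq:member} reads
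\[
\sigma_{ij}-\sigma_{0i}\sigma_{0j}/\sigma_{00}=-\sigma_{00}\mu_i\mu_j,\qquad i\in\{1,2\},\ j\in\{3,4\}.
\]
The $\mu_k$ are arbitrary, so the model is cut out by the single minor $|\Sigma_{012,034}|$. It has dimension $14$, and there are $15$ parameters.
\end{example}

\section{Beyond the main theorem: depth, generators, and closures}\label{sec:beyond}

\subsection{The depth of recursion}

Depth one suffices under the hypotheses of \cite[Theorem~3.7]{DRW}, whereas Theorem~\ref{thm:main} uses depth up to $p$ and exponential degree. Both are needed, up to a logarithmic factor in the depth and a constant factor in the exponent.

\begin{theorem}\label{thm:depth}
For every even $p\ge4$ there is a globally identifiable graph on $p$ vertices such that every family $\F$ with $\M(G)=\PD_V\cap\V_\F$ contains a polynomial of degree at least $2^{p/2}$. If $\F$ consists of recursively nested determinants of width at most $p$, then one of them has depth at least $p/(2\log_2p)-1$.
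\end{theorem}

The graphs iterate Example~\ref{ex:four}. The proof is in Appendix~\ref{app:depth}.

\subsection{Generators of the vanishing ideal}

Conjecture~7.5 of \cite{DRW} would strengthen Theorem~\ref{thm:main}(ii) by removing the saturation, at the price of adding further recursively nested determinants. It is false even without bidirected edges.

\begin{theorem}\label{thm:ideal}
Let $G$ be the directed acyclic graph on $\{a,b,1,\dots,6\}$ with the edges $1\to2$, $3\to4$, $5\to6$, and $a\to k$, $b\to k$ for $k=1,\dots,6$. The cubic
\[
g=|\Sigma_{256,134}|-|\Sigma_{156,234}|
\]
lies in $\I(G)$. It does not lie in the ideal generated by the recursively nested determinants in $\I(G)$, of any depth, width and size.
\end{theorem}

We first discard the two sources, as in Sullivant's theorem on upstream variables \cite[Theorem~6.4]{Sul}. We then use the classical fact that determinantal hypersurfaces have large singular loci; compare \cite{vzG}.

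\begin{proof}
Put $A=\Sigma_{12,34}$, $B=\Sigma_{34,56}$, $C=\Sigma_{56,12}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $M=A\adj(B^T)C$. Expansion of the bordered determinant gives $|\Sigma_{i56,j34}|=\sigma_{ij}|B|-M_{ij}$ for $i,j\in\{1,2\}$. Since $\adj(B^T)=-JBJ$, we obtain
\begin{equation}\label{eq:g}
g=M_{12}-M_{21}=\tr(JA\,JB\,JC).
\end{equation}

\emph{The singular locus.} With $X=JA$, $Y=JB$ and $Z=JC$, the gradient of $g$ vanishes at a point of $\C^{12}$ exactly when $XY=YZ=ZX=0$. If one of the three matrices is invertible, the other two vanish. If one is zero and the other two are singular, there are at most six parameters. If all have rank one, they are determined by their three image lines and three scalars. So the singular locus of $g$ has dimension at most $6$. In particular $g$ is irreducible, since two factors would vanish together in dimension at least $10$.

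\emph{The model.} Let $U$ be a $6\times2$ matrix with $2\times2$ blocks $U_1,U_2,U_3$, and let $D$ be positive definite and block diagonal with three $2\times2$ blocks. On $\M(G)$ we have
\begin{equation}\label{eq:ABC}
(A,B,C)=(U_1U_2^T,\ U_2U_3^T,\ U_3U_1^T)
\end{equation}
for some $U$. As $U_k^TJU_k=|U_k|J$ and $\tr(J^3)=0$, it follows from \eqref{eq:g} that $g\in\I(G)$. Conversely, for all $U$, $D$ and $\tau>0$, the model contains
\[
\begin{pmatrix}\tau^2I&\tau U^T\\ \tau U&UU^T+D\end{pmatrix}.
\]
A polynomial $f\in\I(G)$ therefore vanishes on this matrix for all complex $U$ and $\tau$ and all complex symmetric block diagonal $D$. Let $\pi$ be the ring homomorphism that sends every variable outside $A$, $B$, $C$ to zero. Choosing $\tau=0$ and $D=-\diag(U_kU_k^T)$ shows that $\pi(f)$ vanishes at all complex points \eqref{eq:ABC}.

These points are dense in the hypersurface $g=0$. Indeed, let $A,B,C$ be invertible with $g=0$. Then $AB^{-T}C$ is symmetric and invertible, so it equals $U_1U_1^T$ for a complex invertible $U_1$. With $U_2=A^TU_1^{-T}$ and $U_3=CU_1^{-T}$ we get \eqref{eq:ABC}. Hence $g$ divides $\pi(f)$ for all $f\in\I(G)$.

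\emph{The contradiction.} Suppose $g=\sum_kq_kd_k$ with recursively nested determinants $d_k\in\I(G)$. Write $\pi(d_k)=ge_k$. Then $\sum_k\pi(q_k)e_k=1$, so $e_k(0)\ne0$ for some $k$. This $d_k$ is neither zero nor a single variable. Therefore $ge_k=|N|$ for a matrix $N$ of order $n\ge2$ whose entries are polynomials without constant term.

The minors of $N$ of order $n-1$ vanish at the origin. Every component of their common zero set has codimension at most $4$, by the bound of Eagon and Northcott \cite{EN}. On this set, $|N|$ and its gradient vanish. Since $e_k\neq0$ near the origin, the singular locus of $g$ has dimension at least $8$. This is a contradiction.
\end{proof}

\subsection{Zariski closures of bow-free models}

In view of Theorem~\ref{thm:converse}, one might settle for equations that cut out $\PD_V\cap\V_{\I(G)}$ instead of $\M(G)$. For globally identifiable graphs the two sets agree, and size $O(p^4)$ suffices. For bow-free graphs there is a barrier, however many equations are allowed.

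\begin{theorem}\label{thm:barrier}
Suppose there is a polynomial $q$ such that, for every bow-free acyclic graph $G$ on $p$ vertices, $\PD_V\cap\V_{\I(G)}$ is cut out of $\PD_V$ by recursively nested determinants of size at most $q(p)$. Then $\mathsf{coNP}\subseteq\mathsf{MA}$, and the polynomial hierarchy collapses.
\end{theorem}

The proof is in Appendix~\ref{app:barrier}. It follows the method of Bl\"aser, Ikenmeyer, Jindal and Lysikov \cite{BIJL}, who turn hardness of membership in a variety into hardness of its equations. Related hardness results for mixed graphs that may have bows are in \cite{DZBL}.

\section{Discussion}\label{sec:discussion}

\subsubsection*{Contributions}

The description by nested determinants in \cite{DRW} extends to all globally identifiable graphs, with one equation for each missing edge and a restricted trek separation behind each equation. Among acyclic HTC-identifiable graphs, no other model can be described by equations alone. The corresponding conjecture for the vanishing ideal is false.

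\subsubsection*{Closed models}

We have not classified all graphs whose model is closed. Example~\ref{ex:closed} shows that this class is larger than that of the globally identifiable graphs. Our converse uses the half-trek criterion to find a vertex to which Proposition~\ref{prop:notclosed} applies, and we do not know whether generic identifiability would be enough.

\begin{problem}
Suppose $\phi_G$ is generically injective and $\M(G)$ is closed in $\PD_V$. Must $G$ be globally identifiable? The question also makes sense for graphs with directed cycles.
\end{problem}

\subsubsection*{Other generators}

Up to a linear change of variables, the cubic in Theorem~\ref{thm:ideal} is the trace of a product of three $2\times2$ matrices. This suggests looking beyond determinants.

\begin{problem}
Find a graphically defined family of polynomials that generates $\I(G)$ for all globally identifiable graphs.
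\end{problem}

\appendix

\section{Proofs for Section~\ref{sec:converse}}\label{app:closed}

We first show that the coefficients at an arid vertex depend continuously on $\Sigma$, whatever the rest of the graph looks like. This is a linear form of the identification argument in \cite{TP}.

\begin{lemma}\label{lem:cont}
If $i$ is arid, then the column $L_{V,i}$ is a continuous function of $\Sigma=\phi_G(\Lambda,\Omega)$ on $\M(G)$.
\end{lemma}

\begin{proof}
For $R\subseteq V$ put $E^R=L_{V,R}(L_{R,R})^{-1}$. Then $E^V=I$ and $E^{\{i\}}=L_{V,i}$. It suffices to show that in each step $R\supseteq R'$ of Definition~\ref{def:arid}, the matrix $E^{R'}$ is a continuous function of $E^R$ and $\Sigma$.

In an odd step $L_{R\setminus R',R'}=0$, so $E^{R'}$ consists of the columns of $E^R$ indexed by $R'$.

In an even step $\Omega_{R\setminus R',R'}=0$. For positive definite $\Gamma$, let $U(\Gamma)$ be the unique upper unitriangular matrix such that $U(\Gamma)^T\Gamma U(\Gamma)$ is diagonal. It depends continuously on $\Gamma$. By uniqueness, $U_0=U(\Omega_{R,R})$ has no nonzero entry between $R'$ and $R\setminus R'$. For
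\[
\Gamma=(E^R)^T\Sigma E^R=(L_{R,R})^{-T}\Omega_{R,R}(L_{R,R})^{-1},
\]
uniqueness also gives $U(\Gamma)=L_{R,R}U_0$. So the columns of $E^RU(\Gamma)$ indexed by $R'$ form the matrix $W=L_{V,R'}(U_0)_{R',R'}$, and $E^{R'}=W(W_{R',R'})^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notclosed}]
Choose $(\Lambda,\Omega)$ such that $H_{Y,\pa(v)}$ has full column rank. There is no directed path from $v$ to a parent of $v$. So this matrix involves neither column $v$ of $\Lambda$ nor row and column $v$ of $\Omega$. We may assume $\lambda_{kv}=\omega_{kv}=0$ for all $k\ne v$. Let $C=\langle v\rangle\setminus\{v\}$, which is nonempty.

\emph{Step 1: a point where the rank drops.} The Laplacian construction in this step is from \cite[Section~4]{DFS}. Obtain $\Lambda^0$ from $\Lambda$ by changing only the edges $a\to b$ with $b\in C$. Give such an edge the coefficient $1$ if $a\in C$, and $0$ otherwise. Let $\kappa\in\R^V$ be the indicator vector of $\pa(v)\cap C$, and put $z=(L^0)^{-1}\kappa$. Every vertex of $C$ has a directed path inside $C$ to a parent of $v$. So $z$ is positive on $C$, and it is zero elsewhere.

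Let $\Delta$ be the $C\times C$ submatrix of the Laplacian of the bidirected part of $G_{\langle v\rangle}$. This part is connected, so $\Delta$ is positive definite. The row sums of $\Delta$ vanish outside $\sib(v)$. Let $\Omega^0$ be block diagonal with the blocks
\[
\Omega^0_{C,C}=\diag(z_C)^{-1}\Delta\diag(z_C)^{-1},\qquad
\Omega^0_{V\setminus C,V\setminus C}=\Omega_{V\setminus C,V\setminus C}.
\]
Then $(\Lambda^0,\Omega^0)$ are parameters for $G$, and
\begin{equation}\label{eq:kernel}
H^0\kappa=\Omega^0z\quad\text{is supported on }\sib(v).
\end{equation}
In particular $H^0_{Y,\pa(v)}$ has smaller rank than $H_{Y,\pa(v)}$. So there is a vector $\xi$ supported on $Y$ such that $\eta=\xi^TH^0$ vanishes on $\pa(v)$ and $\xi^TH$ does not.

\emph{Step 2: a perturbation.} We change one parameter by $s$ to obtain $(\Lambda^s,\Omega^s)$ with
\begin{equation}\label{eq:perturb}
H^s\kappa=H^0\kappa+sm,\qquad \xi^Tm\ne0.
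\end{equation}
Write $e_k$ for the unit vectors. There are three cases.
\begin{enumerate}
\item[(a)] If $\xi_c\ne0$ for some $c\in C$, add $s$ to $\omega^0_{cc}$. Then $m=z_ce_c$.
\item[(b)] If $\xi_y\neq0$ for some $y\notin C$ with a sibling $c\in C$, add $s$ to $\omega^0_{yc}=\omega^0_{cy}$. Then $m=z_ce_y$.
\item[(c)] If $\eta_a\ne0$ for some edge $a\to b$ with $b\in C$, add $s$ to $\lambda^0_{ab}$. There is no directed path from $b$ to $a$, so $(L^s)^{-1}\kappa=z+sz_b(L^0)^{-1}e_a$. Then $m=z_bH^0e_a$.
\end{enumerate}
One of these cases occurs. If (a) and (b) do not, then $\xi^T\Omega=\xi^T\Omega^0$. If (c) does not, then $\eta L=\eta L^0$. Together these give $\eta L=\eta L^0=\xi^T\Omega^0=\xi^T\Omega$. Hence $\eta=\xi^TH$, contrary to the choice of $\xi$.

\emph{Step 3: a convergent family in the model.} Obtain $\tilde\Omega^s$ from $\Omega^s$ by putting $m_k$ in the positions $(k,v)$ and $(v,k)$ for all $k\ne v$, and a large constant in position $(v,v)$. For small $|s|$, including $s=0$, the matrix
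\[
\Sigma^s=(L^s)^{-T}\tilde\Omega^s(L^s)^{-1}
\]
is positive definite and continuous in $s$. Column $v$ of $L^s$ is $e_v$. For $s\ne0$, replace it by $e_v-\kappa/s$ and call the result $L'$. The entries of $L'^T\Sigma^sL'$ outside row and column $v$ are those of $\Omega^s$. Coordinate $v$ of $(L^s)^{-1}\kappa$ is zero, so for $k\neq v$ equation \eqref{eq:perturb} gives
\[
(L'^T\Sigma^sL')_{kv}=m_k-(H^s\kappa)_k/s=-(H^0\kappa)_k/s.
\]
By \eqref{eq:kernel}, this vanishes unless $k\in\sib(v)$. Thus $\Sigma^s\in\M(G)$ for small $s\neq0$.

\emph{Step 4: the limit is outside the model.} Suppose $\Sigma^0=\phi_G(\Lambda^*,\Omega^*)$. For arid $y\in Y$, Lemma~\ref{lem:cont} gives $L^*_{V,y}=\lim_{s\to0}L^s_{V,y}=L^0_{V,y}$. Let $Z$ be the set of vertices in $Y$ that cannot be reached from $v$ by a half-trek. Parents of vertices in $Z$ are again in $Z$. So the columns of $L$ indexed by $Z$ span the coordinate subspace $\R^Z$, for every choice of $\Lambda$.

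It follows that $w=L^0\xi$ is a linear combination of the columns $L^*_{V,y}$ with $y\in Y$. Since $Y$ avoids $\{v\}\cup\sib(v)$, condition \eqref{eq:member} gives $w^T\Sigma^0L^*_{V,v}=0$. On the other hand, the row vector $w^T\Sigma^0=\xi^T\tilde\Omega^0(L^0)^{-1}$ agrees with $\eta$ on $\pa(v)$, where it is zero. Its coordinate $v$ is $\xi^Tm$. Hence $w^T\Sigma^0L^*_{V,v}=\xi^Tm\neq0$, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:beyond}}

\subsection{Proof of Theorem~\ref{thm:depth}}\label{app:depth}

Let $p=2n$, with vertices $a_1<b_1<\dots<a_n<b_n$. We say that $a_k$ and $b_k$ have level $k$. Take the edges $a_k\to b_k$ for $k<n$, and for $k<l$ the edges
\[
b_k\to a_l,\qquad b_k\to b_l,\qquad a_k\bi a_l,\qquad a_k\bi b_l.
\]
Consider an induced subgraph on two or more vertices with connected bidirected part. It meets more than one level. Let $k$ be the lowest. All siblings of $b_k$ have lower level, so the subgraph contains $a_k$ but not $b_k$. Then $a_k$ and its last vertex are two different sinks. By Theorem~\ref{thm:dfs}, $G$ is globally identifiable.

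Let $\Sigma(t,s)$ have unit diagonal and the entries
\[
\sigma_{a_1b_1}=t,\qquad \sigma_{a_ka_{k+1}}=\sigma_{a_kb_{k+1}}=t\quad(k<n),\qquad\sigma_{a_nb_n}=-s,
\]
with zeros for all other pairs. For small $t$ and $s$, let $X$ be a random vector with this covariance matrix. Put $Y_1=X_{a_1}$, $Z_1=X_{b_1}$ and, for $k<n$,
\[
Y_{k+1}=X_{a_{k+1}}-\beta_kZ_k,\qquad Z_{k+1}=X_{b_{k+1}}-\beta_kZ_k,\qquad\beta_k=-\frac{tc_k}{\alpha_k^2-c_k^2}.
\]
Here $\alpha_k$ is the variance of $Z_k$ and $c_k$ is the covariance of $Y_k$ and $Z_k$. The variable $Z_k$ is a combination of $X_{b_1},\dots,X_{b_k}$, so it is uncorrelated with all coordinates of level above $k$. Hence $Y_k$ also has variance $\alpha_k$, and
\begin{equation}\label{eq:recursion}
\alpha_{k+1}=1+\beta_k^2\alpha_k,\qquad c_{k+1}=\sigma_{a_{k+1}b_{k+1}}+\beta_k^2\alpha_k.
\end{equation}

Define $\epsilon_{a_k}=Y_k$ for all $k$, $\epsilon_{b_k}=Z_k-(c_k/\alpha_k)Y_k$ for $k<n$, and $\epsilon_{b_n}=Z_n$. These variables satisfy equations of the form \eqref{eq:sem}. Let $k<n$. Then $\epsilon_{b_k}$ is uncorrelated with $Y_k$. Its covariance is $(\alpha_k^2-c_k^2)/\alpha_k$ with $Z_k$, it is $-tc_k/\alpha_k$ with both coordinates of level $k+1$, and it is zero with those of higher level. By the choice of $\beta_k$ and induction on $l$, the variable $\epsilon_{b_k}$ is uncorrelated with $Y_l$ and $Z_l$ for all $l>k$. The only remaining condition in \eqref{eq:member} is $c_n=0$. Therefore $\Sigma(t,\rho(t))\in\M(G)$ for small $t$, where $\rho=\beta_{n-1}^2\alpha_{n-1}$ is a rational function of $t$.

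We have $\alpha_k=1$ at $t=0$. By \eqref{eq:recursion}, the orders of vanishing of $c_1,\dots,c_{n-1},\rho$ at $t=0$ satisfy $o_1=1$ and $o_{k+1}=2o_k+2$. So $\rho$ vanishes to order $3\cdot2^{n-1}-2\ge2^n$.

For small $s\ne0$, the matrix $\Sigma(0,s)$ is not in the model. Indeed, injectivity for $G_{V\setminus\{b_n\}}$ forces $\epsilon_u=X_u$ for $u\ne b_n$. The conditions for the pairs $(b_k,b_n)$ then force $\epsilon_{b_n}=X_{b_n}$, and the condition for $(a_n,b_n)$ fails.

Hence $\F$ contains some $f$ for which $f(\Sigma(t,s))$ is a nonzero polynomial. It vanishes for $s=\rho(t)$. Write $\rho=P/Q$ in lowest terms. By Gauss's lemma, $Q(t)s-P(t)$ divides $f(\Sigma(t,s))$, so $\deg f\ge\deg P\ge2^n$. A recursively nested determinant of width at most $p$ and depth $d$ has degree at most $p^{d+1}$, which gives the second claim.\qed

\subsection{Proof of Theorem~\ref{thm:barrier}}\label{app:barrier}

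Let $\psi$ be an instance of 3-SAT with three distinct variables in each clause.

\emph{A bilinear system.} For each Boolean variable take vectors $y,y',y''\in\C^2$, with coordinates indexed from $0$, and the equations
\[
y_0y_1'-y_1y_0'=0,\qquad y_0'y_1''-y_1'y_0''=0,\qquad y_0y_0''-y_1y_1''=0.
\]
For nonzero vectors they force $y$ to be proportional to $(1,1)$ or $(1,-1)$, which we read as true and false. For each clause take $x\in\C^3$ and the linear forms $x_1$, $x_2$ and $x_0-x_1-x_2$. Impose three equations. The $l$th equation says that the $l$th form times $y_0\mp y_1$ is zero, where $y$ belongs to the $l$th literal, and the sign makes $y_0\mp y_1$ vanish when the literal is true.

A solution in nonzero complex vectors yields a satisfying assignment. Conversely, a satisfying assignment yields a real solution in which every vector has zeroth coordinate $1$; for the clauses use $(1,1,0)$, $(1,0,1)$ or $(1,0,0)$. Denote the vectors by $x^\mu\in\C^{d_\mu+1}$. Each pair of vectors occurs in at most one equation, which we write as $(x^\mu)^TK_{\mu\nu}x^\nu=0$.

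\emph{The graph.} For each $\mu$ take a vertex $\mu_0$ and directed paths $s_{\mu l}\to w_{\mu l}\to\mu_l\to\mu_0$ for $1\le l\le d_\mu$. Leave $\mu_0$ and $\nu_0$ nonadjacent when $x^\mu$ and $x^\nu$ share an equation. Join all other pairs that have no directed edge by a bidirected edge. The resulting graph $G$ is acyclic and bow-free.

Let $D$ be block diagonal, with entry $1$ at each $\mu_0$ and the block
\[
\begin{pmatrix}2&2&1\\2&3&2\\1&2&2\end{pmatrix}
\]
on each triple $(s_{\mu l},w_{\mu l},\mu_l)$. This block is positive definite with determinant $1$ and trace $7$, so its eigenvalues are at least $1/49$. Let $K$ be the symmetric matrix that has $K_{\mu\nu}$ in the rows $\mu_0,\mu_1,\dots$ and columns $\nu_0,\nu_1,\dots$ for each equation, and zeros elsewhere. Its entries lie in $\{0,\pm1\}$, so $\Sigma_\psi=50pD+K$ is positive definite.

Suppose $\psi$ is satisfiable. Give the edges $s_{\mu l}\to w_{\mu l}$ and $w_{\mu l}\to\mu_l$ the coefficient $1$, and let column $\mu_0$ of $L$ be the real solution vector $x^\mu$. The vector $(-1,1,0)$ is orthogonal to $(1,0,0)$ and to $(0,-1,1)$ with respect to the displayed block, and $(0,-1,1)$ is orthogonal to $(0,0,1)$. This verifies \eqref{eq:member} for the pairs joined by a directed edge. For the pairs $(\mu_0,\nu_0)$ it is the bilinear system. So $\Sigma_\psi\in\M(G)$.

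Suppose $\psi$ is unsatisfiable. Consider the complex symmetric matrices $\Sigma$ for which the system has a solution in nonzero vectors after each $K_{\mu\nu}$ is replaced by the corresponding block of $\Sigma$. This set is Zariski closed, as it is the image of a closed set under projection along a product of projective spaces. It contains $\M(G)$ but not $\Sigma_\psi$. So $\Sigma_\psi\notin\V_{\I(G)}$.

\emph{The protocol.} Under the hypothesis of the theorem, $\psi$ is thus unsatisfiable if and only if some recursively nested determinant $f$ of size at most $q(p)$ satisfies $f\circ\phi_G=0$ and $f(\Sigma_\psi)\neq0$. Determinants have division-free circuits of polynomial size \cite{Ber}. Whether such a circuit over the integers computes zero can be decided in randomized polynomial time \cite{IM}. So both conditions can be checked with bounded error once $f$ is given, and $\mathsf{coNP}\subseteq\mathsf{MA}\subseteq\mathsf{AM}$. By \cite{BHZ}, the inclusion $\mathsf{coNP}\subseteq\mathsf{AM}$ collapses the polynomial hierarchy.\qed

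\end{document}
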